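\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\wt}{\widetilde}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\newtheorem*{thmstar}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}

\begin{document}

\keywords{Surface singularity, splice quotient, universal abelian cover,
end curve, geometric genus.}
\subjclass[2020]{32S25}

\title{The links for which the Neumann--Wahl conjecture holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

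\begin{abstract}
We determine the rational homology sphere links for which every
$\Q$-Gorenstein surface singularity is a splice quotient. The answer is a
finite condition on the resolution graph. For all other links the resolution
of a splice quotient can be deformed into that of a $\Q$-Gorenstein
singularity which is not a splice quotient. We show that Stevens' conjecture
on the general $\Q$-Gorenstein singularity fails in every fundamental genus
$g\geq3$, but holds if the minimal resolution has irreducible exceptional
curve.
\end{abstract}
\maketitle

Neumann and Wahl attach to suitable resolution graphs explicit complete
intersections with an action of a finite abelian group. The quotients are
called splice quotients. They conjectured that every $\Q$-Gorenstein surface
singularity with rational homology sphere link is of this form
\cite{nw,nwu}. Okuma proved this for rational and minimally elliptic graphs
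\cite{ok}, and N\'emethi and Okuma for a particular graph of fundamental
genus two \cite{nos}. In general it is false \cite{lmn}. Stevens \cite{st}
found equations for several counterexamples and conjectured that they are
typical: if the fundamental cycle has arithmetic genus at least $3$, then the
general $\Q$-Gorenstein singularity with the given link should not be a
splice quotient, and its universal abelian cover should not be a complete
intersection.

The graphs which carry at least one splice quotient are known. They are those
satisfying the monomial condition. Here we decide which graphs carry no other
$\Q$-Gorenstein singularities. The cover of a splice quotient has one
coordinate $z_w$ for each leaf $w$ of the graph, and a Gorenstein form
$\omega$. We say that the \emph{one-branch condition} holds if, whenever a
form $\prod z_w^{k_w}\,\omega$ is invariant and has a pole along the curve of
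a node, all variables occurring in it belong to a single branch at that node.
This depends only on the graph, see Section~\ref{cond}.

\begin{thmstar}
Let $\Gamma$ be the minimal good resolution graph of a singularity with
rational homology sphere link, other than a cyclic quotient. The following
are equivalent.
\begin{enumerate}
\item Every $\Q$-Gorenstein singularity with graph $\Gamma$ is a splice
quotient.
\item $\Gamma$ satisfies the monomial condition, and the universal abelian
covers of all $\Q$-Gorenstein singularities with graph $\Gamma$ have the same
geometric genus.
\item $\Gamma$ satisfies the monomial condition and the one-branch condition.
\end{enumerate}
If they fail, then the resolution of each splice quotient with graph $\Gamma$
lies in a one-parameter family of resolutions of $\Q$-Gorenstein
singularities with graph $\Gamma$, in which no other member is a splice
quotient.
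\end{thmstar}

So for a given link either all $\Q$-Gorenstein singularities are splice
quotients, or the general one is not. The first case occurs in every
fundamental genus $g\geq3$ (Proposition~\ref{tails}), which disproves both
parts of Stevens' conjecture. Both parts are true in the situation which led
him to it, that of an irreducible exceptional curve
(Proposition~\ref{irred}).

Section~\ref{cond} contains the conditions on the graph and the results we
quote. We prove the necessity of the one-branch condition in
Section~\ref{defo} and its sufficiency in Section~\ref{ends}. The two
following sections deal with Stevens' conjecture, and the last one with what
remains open.

\section{Conditions on the graph}\label{cond}

Let $X$ be a normal surface singularity with rational homology sphere link,
and $Y$ its universal abelian cover. Unless stated otherwise $\wt X$ is the
minimal good resolution. Its exceptional curve $E=\sum E_v$ is a tree of
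rational curves with graph $\Gamma$, and $E_v^2=-b_v$. Vertices of valency
one are \emph{leaves}, those of valency at least three \emph{nodes}. We
assume that there is a node. A \emph{branch} at a vertex $c$ is a component
of $\Gamma\setminus\{c\}$, and its \emph{root} is its vertex next to $c$. For
a subgraph $G$ we put $E_G=\sum_{v\in G}E_v$.

The coefficient of $E_v$ in a rational cycle $D$ is written $D_v$. Define
$E_v^*$ by $E_v^*\cdot E_u=-\delta_{uv}$, and let $L'$ be the lattice spanned
by these cycles. It contains the cycle $Z_K$ numerically equivalent to $-K$.
We often use the following consequence of negative definiteness.
\begin{itemize}
\item[(N)] If $G$ is connected, $D\neq0$ is supported on $G$ and
$D\cdot E_v\leq0$ for all $v\in G$, then $D_v>0$ for all $v\in G$.
\end{itemize}

\subsection{Line bundles and forms}
Let $N$ be a small neighbourhood of a connected curve $E_G$. The line bundles
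of degree zero on all its components form the vector space $H^1(N,\cO)$, so
$\Pic N$ has no torsion. If $G$ is a chain, this space is zero. The vanishing
theorem says that $H^1(N,\cL)=0$ if $\cL\cdot E_v\geq K\cdot E_v$ for all
$v\in G$.

The assignment $D\mapsto\cO(D)$ extends uniquely from integral cycles to a
homomorphism $L'\to\Pic\wt X$. We view local sections of $\cO(-D)$ as
multivalued functions. At a general point of $E_v=\{y=0\}$ they have the form
$y^{D_v}f(x,y)$ with $f$ holomorphic. One has
\begin{equation}\label{cover}
\cO_Y=\bigoplus_r H^0(\wt X,\cO(-r))\;,\qquad
p_g(Y)=\sum_r h^1(\wt X,\cO(-r))\;,
\end{equation}
where $r$ runs through the elements of $L'$ with coefficients in $[0,1)$, see
\cite[\S2]{okg}. The singularity is $\Q$-Gorenstein if and only if
$\Omega^2\cong\cO(-Z_K)$, that is, if there is a multivalued $2$-form
$\omega$ with divisor $-Z_K$.

For a cycle $W>0$ the dualising sheaf $\omega_W=\Omega^2(W)/\Omega^2$
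consists of polar parts of $2$-forms. Let $\gamma$ be a circle in the smooth
part of $E$. For a section $\theta$ of $\omega_W$ near $\gamma$ we denote by
$\res_\gamma\theta$ its integral over a thin torus around $\gamma$, as in
Laufer's duality \cite{la}. Stokes' formula gives the \emph{residue theorem}:
$\res_\gamma\theta=0$ if $\gamma$ bounds a compact part of the support of $W$
over which $\theta$ extends.

\subsection{Splice quotients}
A \emph{monomial cycle} is a sum $\sum k_wE_w^*$ over the leaves, with
integers $k_w\geq0$. The \emph{monomial condition} asks that for each node
$c$ and each branch $B$ at $c$ there is a monomial cycle $D$ such that
$D-E_c^*$ is an effective integral cycle supported on $B$. It is equivalent
to the semigroup and congruence conditions \cite[\S13]{nwu}. An \emph{end
curve section} for a leaf $w$ is a section $z_w$ of $\cO(-E_w^*)$ whose
divisor is a disc $C_w$, transversal to $E_w$ at a smooth point of $E$. We
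quote three results.
\begin{itemize}
\item[(A)] Splice quotients with graph $\Gamma$ exist if and only if the
monomial condition holds \cite{nwu}. The singularity $X$ is a splice quotient
if and only if every leaf has an end curve section (the End Curve Theorem
\cite{nwe}; for this form see \cite[\S2]{okg}).
\item[(B)] For a splice quotient $p_g(Y)$ depends only on $\Gamma$
\cite{okg}.
\item[(C)] Every resolution graph is the graph of a $\Q$-Gorenstein
singularity \cite{pp}.
\end{itemize}

The form $\prod z_w^{k_w}\,\omega$ is single-valued if and only if
$Z_K-\sum k_wE_w^*$ is integral, and this cycle gives its pole orders. Our
condition therefore reads as follows.

\medskip\noindent
\textbf{One-branch condition.}
\emph{If $Z_K-\sum k_wE_w^*$, with integers $k_w\geq0$, is an integral cycle
with positive coefficient at a node $c$, then the leaves with $k_w>0$ all lie
in the same branch at $c$.}
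\medskip

All coefficients of $E_w^*$ are positive, so only finitely many monomials
have to be tested.

\subsection{Example}
For the Brieskorn homology sphere $\Sigma(p,q,r)$, $p<q<r$, all cycles in
$L'$ are integral. On $x^p+y^q+z^r=0$ the form $x^iy^jz^k\omega$ has a pole
along the central curve if and only if
$\frac{i+1}p+\frac{j+1}q+\frac{k+1}r\leq1$. It suffices to test $yz$. So all
Gorenstein singularities with this link are of splice type if and only if
\[
\frac1p+\frac2q+\frac2r>1\;.
\]
This fails for $\Sigma(3,4,13)$, the link of one of Stevens' examples. It
also fails for $\Sigma(2,5,21)$, which has fundamental genus two.

\section{Deformations preserving the form}\label{defo}

By a \emph{$\Q$-Gorenstein family} we mean a smooth family of resolutions
$\wt X_t$ over a disc, with a locally trivial family of exceptional curves,
and with forms $\omega_t$ as above depending holomorphically on $t$. All
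singularities $X_t$ are $\Q$-Gorenstein and have the same graph. Their
geometric genus may vary.

We construct such families by cutting $\wt X$ and gluing it back with a
Hamiltonian flow. Gluings which preserve a $2$-form are used in \cite{pp},
and arbitrary regluings in the study of generic analytic structures
\cite{nng}. The obstruction which we find is a Gaussian map, as for
theta-characteristics on smooth curves \cite{na}.

\begin{propo}\label{gauss}
Let $\wt X$ be any resolution of a $\Q$-Gorenstein singularity with rational
homology sphere link. Let $W>0$ be an integral cycle, $D\in L'$, and
\[
s_1\in H^0(W,\cO(-D))\;,\qquad s_2\in H^0(W,\cO(D+W-Z_K))\;.
\]
Suppose that $s_1s_2\,\omega\in H^0(\omega_W)$ has a pole along
$E_v=\{y=0\}$, and that the leading terms $y^{\alpha_i}f_i(x)$ of the $s_i$
along $E_v$ are independent, in the sense that
$\alpha_1f_1\,df_2-\alpha_2f_2\,df_1\neq0$. Then $\wt X=\wt X_0$ lies in a
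$\Q$-Gorenstein family with
\[
h^0(W_t,\cO(-D))<h^0(W,\cO(-D))\qquad\text{for all small }t\neq0\;.
\]
\end{propo}

\begin{proof}
Centre the coordinates at a smooth point of $E$ where
$\alpha_1f_1\,df_2-\alpha_2f_2\,df_1$ does not vanish. Write
$\omega=u\,y^{-A}\,dx\wedge dy/y$ with $u$ a unit. By assumption
$n=A-\alpha_1-\alpha_2$ is a non-negative integer. Put $h=x^{-1}y^{n-A}$. The
vector field with $\iota_\xi\omega=dh$ is
\[
\xi=u^{-1}y^n\bigl((n-A)x^{-1}\partial_x+x^{-2}y\,\partial_y\bigr)\;.
\]
It is single-valued and holomorphic for $x\neq0$, and tangent to $E$.

Cover $E$ by a small bidisc $U_0$ and a neighbourhood $U_1$ of the complement
in $E$ of a smaller disc. They overlap along an annulus in $E_v$, with core
circle $\gamma$. After shrinking them we glue $U_0$ to $U_1$ with the time
$t$ flow of $\xi$. This flow preserves $E$ and $\omega$, and it acts on
multivalued functions. We obtain a $\Q$-Gorenstein family, and a line bundle
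on its total space which restricts to $\cO(-D)$ on each fibre.

Suppose that $h^0$ does not drop. By semicontinuity it is then constant for
small $t$, and $s_1$ extends over the family $W_t$ by Grauert's theorem.
Differentiating the gluing relation at $t=0$ gives
$\xi(s_1)=\sigma_0-\sigma_1$, with $\sigma_i$ a section of $\cO(-D)$ on
$W\cap U_i$. The residue theorem, applied on either side of $\gamma$, shows
that $\res_\gamma\xi(s_1)s_2\,\omega=0$. On the other hand
$\xi(s_1)\,\omega=ds_1\wedge dh$, so integration by parts gives
\[
\res_\gamma\xi(s_1)s_2\,\omega=\res_\gamma h\,ds_2\wedge ds_1\;.
\]
The last form is a unit times $dx\wedge dy/xy$, and its residue is not zero.
\end{proof}

\begin{propo}\label{nec}
Let $X$ be a splice quotient whose graph violates the one-branch condition.
Then $\wt X$ lies in a $\Q$-Gorenstein family with $p_g(Y_t)<p_g(Y)$ for all
small $t\neq0$. These $X_t$ are not splice quotients.
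\end{propo}

\begin{proof}
Let $M=\sum k_wE_w^*$ violate the condition at the node $c$, and let $w_1$,
$w_2$ be leaves occurring in $M$ which lie in different branches. Put
$s_1=z_{w_1}$ and $s_2=\prod z_w^{k_w}/z_{w_1}$. Then $s_1s_2\,\omega$ is
single-valued and has a pole along $E_c$.

Let $\alpha_1,\alpha_2>0$ be the orders of $s_1,s_2$ along $E_c$. If the
leading terms were dependent, then $s_2^{\alpha_1}/s_1^{\alpha_2}$ would be a
non-zero constant on $E_c$. The exceptional part of its divisor is
$F=\alpha_1(M-E_{w_1}^*)-\alpha_2E_{w_1}^*$. We have $F_c=0$, and
$F\cdot E_v\leq0$ on the branch containing $w_2$, with strict inequality for
$v=w_2$. By (N) the function vanishes where this branch meets $E_c$. So the
leading terms are independent.

Choose $W\geq Z_K-M+E_{w_1}^*$ such that the vanishing theorem applies to
$\cO(-r-W)$ for all $r$ in \eqref{cover}. Then
$h^1(\wt X_t,\cO(-r))=h^1(W_t,\cO(-r))$ in every family. Apply
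Proposition~\ref{gauss} with $D$ the fractional part of $E_{w_1}^*$. The
Euler characteristic on $W_t$ is constant, so the term $r=D$ in the formula
for $p_g(Y_t)$ drops, while no term increases. The last statement follows
from~(B).
\end{proof}

\section{Construction of end curves}\label{ends}

In this section $\Gamma$ satisfies the monomial condition. We construct end
curve sections order by order along the curve of a node, using a filtration
like that of \cite{okg}. The obstructions are dual to $2$-forms with poles.
The one-branch condition will leave only forms $z_w^\la\omega$, and for those
the obstruction vanishes by the residue theorem.

\subsection{Cycles on a branch}
Let $B$ be a branch at a vertex $c$, with root $u$, and let $(n,a)\in\Z^2$.
We consider two kinds of integral cycles supported on $B\cup\{c\}$.
\begin{itemize}
\item A \emph{function cycle} $F$ of type $(n,a)$ has $F_c=n$, $F_u=a$, and
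$F\cdot E_v\leq0$ for $v\in B$.
\item A \emph{form cycle} $\ell$ of type $(n,a)$ has $\ell_c=n+1$,
$\ell_u=a+1$, and $(K+\ell)\cdot E_v\geq0$ for $v\in B$.
\end{itemize}
In both cases we require equality unless $v$ is a leaf of $\Gamma$. A form
cycle is \emph{zero-free} if equality holds for all $v\in B$. The monomial
condition says that each branch at a node has a function cycle of type
$(0,1)$.

Fix $n$. By (N), a function cycle is at least the rational cycle with the
same coefficient at $c$ for which all inequalities are equalities. In
particular it is effective if $n\geq0$. In the same way form cycles are
bounded above, and a zero-free one is the largest.

\begin{lemma}\label{pos}
A zero-free form cycle with $\ell_c>0$ has $\ell_v>0$ for all $v\in B$.
\end{lemma}

\begin{proof}
Blow down $(-1)$-curves in $E_B$ as long as possible. On the remaining curves
of $B$, if there are any, $K$ is nef and $K+\ell$ still has degree zero. By
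(N) their coefficients in $\ell$ are positive. As $\wt X$ is the minimal good
resolution, it is recovered by blowing up only singular points of the reduced
exceptional curve. At such a point $\ell$ has multiplicity $m\geq2$, and the
new curve gets the coefficient $m-1$.
\end{proof}

The next lemma is a version of the symmetry of the semigroups of end curves,
cf.\ \cite{nwe}.

\begin{lemma}\label{dual}
On every branch $B$ there is for each $(n,a)$ a function cycle or a form
cycle of type $(n,a)$. If $B$ is a branch at a node, there is an integer
$\vp_B(n)$ such that function cycles of type $(n,a)$ exist exactly for
$a\geq\vp_B(n)$, and so form cycles exist for all $a<\vp_B(n)$.
\end{lemma}

\begin{proof}
The second statement follows from the first, by the bounds above and because
we can add a function cycle of type $(0,1)$. We prove the first by induction
on the size of $B$. Put $m=b_ua-n$. If $u$ is a leaf, there is a function
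cycle for $m\geq0$ and a form cycle for $m\leq-1$.

Otherwise let $B_1,\dots,B_k$ be the branches at $u$ contained in $B$.
Function cycles of types $(a,a_i)$ on the $B_i$ combine to one of type
$(n,a)$ on $B$ if $\sum a_i=m$. Form cycles do so if $\sum a_i=m+1-k$. For
$k=1$ the two equations agree, and we are done. For $k\geq2$ the vertex $u$
is a node. We get a function cycle if $m\geq\sum\vp_{B_i}(a)$, and a form
cycle if $m+1-k\leq\sum(\vp_{B_i}(a)-1)$. One of these inequalities holds.
\end{proof}

\subsection{The induction}

\begin{propo}\label{suff}
If $\Gamma$ satisfies the monomial condition and the one-branch condition,
then every $\Q$-Gorenstein singularity with graph $\Gamma$ is a splice
quotient.
\end{propo}

\begin{proof}
Let $G$ be $\Gamma$ or a branch at a node. We prove by induction on the size
of $G$:
\begin{itemize}
\item[$(*)$] For every leaf $w$ of $\Gamma$ the bundle $\cL=\cO(-E_w^*)$ has
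near $E_G$ an end curve section if $w\in G$, and a section without zeros if
$w\notin G$.
\end{itemize}
For $G=\Gamma$ the proposition follows by (A). If $G$ contains no node, then
line bundles near $E_G$ are determined by their degrees, and $(*)$ is clear.

We note two consequences of $(*)$ for a branch $B$ at a node $c$. Let
$D\in L'$ be orthogonal to all curves of $B$. On $B\cup\{c\}$ it is a
rational multiple of $E_w^*$, for any leaf $w\notin B$. As there is no
torsion, $\cO(D)$ is trivial near $E_B$. Hence a function cycle $F$ is the
exceptional part of the divisor of a function near $E_B$, the rest of the
divisor consisting of end curves. Likewise, as $X$ is $\Q$-Gorenstein, for a
zero-free form cycle $\ell$ there is a $2$-form near $E_B$ with divisor
$-\ell$.

\smallskip\noindent\emph{Step 1: local data at a node.}
Fix $w$ and suppose that $G$ contains a node. We choose a node $c\in G$ and
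number the branches $B_1,\dots,B_\nu$ of $\Gamma$ at $c$ as follows. If
$G=\Gamma$, then $c$ is the node nearest to $w$, and $w\in B_1$. If $G$ is a
branch at $c'$, then $c$ is the node of $G$ nearest to $c'$, and $c'\in B_1$.
In both cases $B_j\subset G$ for $j\geq2$, and $B_1\cap G$ is a chain,
possibly empty. Let $u_j$ be the root of $B_j$, let $p_j=E_c\cap E_{u_j}$,
and let $U_j$ be a small neighbourhood of $E_{B_j\cap G}\cup\{p_j\}$. On
$U_j$ there is a section $z_j$ of $\cL$ as in $(*)$, by induction or because
we have a chain. It does not vanish at $p_j$.

If $B_j\subset G$ we put $\vp_j=\vp_{B_j}$. If $G\neq\Gamma$ we define
$\vp_1$ separately. Each pair $(F_c,F_{u_1})=(n,a)$ extends uniquely to an
integral cycle $F$ on the chain from $c$ to $c'$, orthogonal to the curves of
$B_1\cap G$. The coefficient $F_{c'}$ increases strictly with $a$. Let
$\vp_1(n)$ be the least $a$ with $F_{c'}\geq0$. For $n\geq0$ and all $j$ we
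then have:
\begin{itemize}
\item[(a)] For $a\geq\vp_j(n)$ there is a holomorphic function on $U_j$ whose
divisor near $p_j$ is $nE_c+aE_{u_j}$.
\item[(b)] For $a<\vp_j(n)$ there is a form cycle $\ell$ of type $(n,a)$ on
$B_j$. It is not zero-free if $a<\vp_j(n)-1$. If $B_j\not\subset G$, then
$\ell_{c'}\leq0$ and it is never zero-free.
\end{itemize}
Only the case $B_1\not\subset G$ needs comment. For $a\geq\vp_1(n)$ the cycle
$F$ is an effective principal divisor on $U_1$. For $a<\vp_1(n)$ there is no
function cycle on $B_1$, since it would be effective. So there is a form
cycle $\ell$ by Lemma~\ref{dual}. Along the chain $\ell_v=F_v+1$, whence
$\ell_{c'}\leq0$, and Lemma~\ref{pos} applies.

\smallskip\noindent\emph{Step 2: the obstruction spaces.}
Let $\rho$ be the contraction of $E_G-E_c$ in a neighbourhood of $E_G$. Put
\[
\cM_n=\rho_*\cL(-nE_c)\;,\qquad \cG_n=\cM_n/\cM_{n+1}\;.
\]
We regard $\cG_n$ as a subsheaf of $\cL(-nE_c)|_{E_c}$, a line bundle of
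degree $nb_c$ on $E_c\cong\P^1$. By (a) with $(n,a)=(0,1)$, a local
coordinate of $E_c$ at $p_j$ extends to $U_j$. So $\cG_n$ is an
$\cO_{E_c}$-submodule. Multiplying $z_j$ by the functions in (a) we see that
its colength at $p_j$ is at most $\vp_j(n)$. Elsewhere the colength is zero.
Hence $\cG_0\cong\cO_{E_c}$ and
\begin{equation}\label{deg}
\deg\cG_n\geq-2-e\;,\qquad\text{where }
e=\textstyle\sum_j\vp_j(n)-nb_c-2\;.
\end{equation}

It suffices to lift a non-zero section of $\cG_0$ to $\cM_0/\cM_n$ for all
$n$. Indeed, choose a cycle $W$ supported on $G$ with $H^1(\cL(-W))=0$ near
$E_G$. For $n\geq W_c$, local representatives of the lift define a section of
$\cL|_W$, and this extends to a neighbourhood. A section of $\cL$ which is
non-zero on $E_c$ is as required in $(*)$, because $\cL$ has degree $1$ on
$E_w$ and degree $0$ on the other curves.

So let $n\geq1$ and let $z\in H^0(\cM_0/\cM_n)$ be a lift. The obstruction to
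lifting it further lies in $H^1(\cG_n)$. We may assume that
$\deg\cG_n\leq-2$, and then $e\geq0$.

\smallskip\noindent\emph{Step 3: an additional local section.}
Let $B_i$ be the branch containing $w$. We claim:
\begin{itemize}
\item[(c)] If $B_i$ has a zero-free form cycle $\ell$ of type
$(n,\vp_i(n)-1)$, then $\deg\cG_n\geq-1-e$.
\end{itemize}
By (b) we have $B_i\subset G$, so there is a form $\eta$ on $U_i$ with
divisor $-\ell$. Let $\Theta$ be the chain consisting of the zero curve $C_w$
of $z_i$, the curves from $E_w$ to $E_{u_i}$, and the disc $E_c\cap U_i$. Its
dualising sheaf is trivial. As $H^1(U_i,\Omega^2)=0$, a generator lifts to a
section $\theta$ of $\Omega^2(\Theta)$. By Lemma~\ref{pos} the product
$z_i\,\theta/\eta$ is a holomorphic section of $\cL$. Its divisor near $p_i$
is $nE_c+(\vp_i(n)-1)E_{u_i}$. This improves \eqref{deg} by one.

\smallskip\noindent\emph{Step 4: the one-branch condition.}
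Write $e=\sum e_j$ with integers $e_j\geq0$. By (b) there are form cycles of
types $(n,\vp_j(n)-1-e_j)$ on the $B_j$. They fit together to an integral
cycle $\ell$ on $\Gamma$ with $\ell_c=n+1$ and
\[
(K+\ell)\cdot E_c=b_c-2-(n+1)b_c+\textstyle\sum_j(\vp_j(n)-e_j)=0\;.
\]
So $Z_K-\ell$ is a monomial cycle. By the one-branch condition all the $\nu$
pieces are zero-free, with at most one exception. A piece with $e_j>0$ is not
zero-free, so $e\leq1$.

From now on let $\ell$ be a cycle obtained with $e_i=e$. We claim that its
piece on $B_i$ is not zero-free and that $\deg\cG_n=-2$. For $e=0$ this
follows from (c) and \eqref{deg}. For $e=1$ the first claim follows from (b).
In that case the choice $e_j=1$ for some $j\neq i$ shows that the hypothesis
of (c) holds, which gives the second claim.

The other pieces of $\ell$ are therefore zero-free. It follows that $i=1$: by
our choice if $G=\Gamma$, and by (b) otherwise. So $Z_K-\ell$ is a non-zero
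monomial cycle in the leaves of $B_1$. There are two cases.
\begin{itemize}
\item If $G=\Gamma$, then $Z_K-\ell=\la E_w^*$ with $\la$ a positive integer.
\item If $G\neq\Gamma$, then $w\notin G$, $\ell_{c'}\leq0$, and on
$G\cup\{c'\}$ we have $Z_K-\ell=\la E_w^*$ with $\la$ a positive rational
number.
\end{itemize}

\smallskip\noindent\emph{Step 5: the obstruction vanishes.}
For each local representative of $z$ the form $z^\la\omega$ is single-valued.
It has a pole of order $n+1$ along $E_c$ and no poles outside $E_G$. In the
second case this holds because $z$ has no zeros as a section of $\cL$, so
that the form has the integral divisor $-\ell$. The determination of the
power is fixed by choosing one for the leading term along the simply
connected curve $E_c$.

For a local section $s$ of $\cM_n$ the form $(s/z)\,z^\la\omega$ has at most
a simple pole along $E_c$ and again no poles outside $E_G$. Its Poincar\'e
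residue defines a non-zero $\cO_{E_c}$-linear map from $\cG_n$ to the
$1$-forms on $E_c$ with possible poles at the $p_j$. By the residue theorem
in $U_j$, no form in the image has a residue at $p_j$. As the image is an
$\cO_{E_c}$-module, it lies in $\Omega^1_{E_c}$. Comparing degrees we get an
isomorphism $\cG_n\cong\Omega^1_{E_c}$.

Let $q$ be a general point of $E_c$ and $\gamma$ a small circle around it.
The section $z$ lifts to a section $z'$ of $\cM_0/\cM_{n+1}$ over a disc
around $q$, and to a section $z''$ over $E_c\setminus\{q\}$. The obstruction
is the class of $z'-z''$. By the isomorphism just found it vanishes if and
only if
\[
\res_\gamma\frac{z'-z''}{z}\,z^\la\omega=0\;.
\]
As $2n\geq n+1$, the left-hand side is equal to
\[
\frac1\la\bigl(\res_\gamma (z')^\la\omega-\res_\gamma (z'')^\la\omega\bigr)\;.
\]
The first polar part extends over the disc inside $\gamma$. The second
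extends over the part of $E_G$ outside $\gamma$, once we choose
representatives of $z''$ at the $p_j$. Both residues are zero by the residue
theorem.
\end{proof}

\begin{proof}[Proof of the Theorem]
The implication $(1)\Rightarrow(2)$ follows from (A), (B) and (C).
Proposition~\ref{nec} together with (A) gives $(2)\Rightarrow(3)$ and the
last statement. Proposition~\ref{suff} is $(3)\Rightarrow(1)$.
\end{proof}

\section{Elliptic tails}

Let $g\geq3$. Take a smooth rational curve $E_o$ with $E_o^2=-2g$, and attach
to it transversally $g$ disjoint rational curves of self-intersection $-2$,
each with one ordinary cusp. This configuration is negative definite. Its
fundamental cycle is reduced and has arithmetic genus $g$. The minimal good
resolution graph $\Gamma_g$ consists of $g$ copies of the following graph,
joined at the vertex $o$.
\[
\unitlength=30pt
\def\ci{\circle*{0.22}}
\def\mb#1#2{\makebox(0,0)[#1]{$\scriptstyle #2$}}
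\begin{picture}(5,1.9)(-.3,-.6)
\put(0,0){\line(1,0){4.5}} \put(3,0){\line(0,1){1}}
\put(0,0){\ci} \put(1.5,0){\ci} \put(3,0){\ci} \put(4.5,0){\ci}
\put(3,1){\ci}
\put(0,.22){\mb b{o}} \put(0,-.22){\mb t{-2g}} \put(1.5,-.22){\mb t{-8}}
\put(3,-.22){\mb t{-1}} \put(4.5,-.22){\mb t{-3}} \put(3.2,1){\mb l{-2}}
\end{picture}
\]
We call the branches at $o$ tails. Coefficients on a tail are listed in the
order $-8$, $-1$, $-2$, $-3$.

\begin{propo}\label{tails}
Every $\Q$-Gorenstein singularity with graph $\Gamma_g$ is a splice quotient.
In particular its universal abelian cover is a complete intersection.
\end{propo}

\begin{proof}
We first check the monomial condition. On a tail, $(1,8,4,3)$ is a function
cycle of type $(0,1)$ and $8E_o+(4,24,12,8)$ is one of type $(8,4)$. So all
types $(8,a)$ with $a\geq4$ occur. At a $(-1)$-vertex only the branch
containing $o$ needs attention. We take coefficient $1$ at its root and $8$
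at $o$. On the other $g-1$ tails we then need types $(8,a_j)$ with
$\sum a_j=16g-1$, and these exist.

Now let $\ell=Z_K-\sum k_wE_w^*$ be integral. Then
$\ell_o\leq(Z_K)_o=2-\frac4{3g}$, so $\ell_o\leq1$. Let $(a,m,p,q)$ be the
coefficients of $\ell$ on a tail, and $k$, $k'$ the exponents at its two
leaves. The adjunction formula gives
\[
m=8a-6-\ell_o\;,\qquad p+q=m+1-a\;,\qquad k=m-2p\;,\qquad k'=m+1-3q\;,
\]
and therefore
\begin{equation}\label{tail}
3k+2k'=2+\ell_o-2a\;.
\end{equation}
Suppose that $\ell_o=1$. As $3k+2k'\neq1$, we have $a\leq0$ on every tail.
This contradicts $0=(K+\ell)\cdot E_o=-2+\sum a$. So $\ell_o\leq0$, and there
is nothing to check at $o$.

Suppose that $m>0$ on some tail. By \eqref{tail} we have $\ell_o\geq2a-2$, so
$0<m\leq6a-4$ and $a\geq1$. Then \eqref{tail} forces $k=k'=0$. All leaves
with $k_w>0$ thus lie in the branch containing $o$. The one-branch condition
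holds, and Proposition~\ref{suff} applies.
\end{proof}

\section{Rational cuspidal curves}

Now let $\wt X$ be the minimal resolution of a $\Q$-Gorenstein singularity
with rational homology sphere link, and assume that the exceptional curve $C$
is irreducible. It is a rational cuspidal curve. Let $C^2=-d$, and suppose
that its arithmetic genus $g$ is at least $3$. This includes the links of the
superisolated singularities of degree $d\geq4$ considered in \cite{st}.

Put $\cL=\cO(-C/d)$. We have $\Omega^2(C)\cong\cL^{2g-2}$, so $L=\cL|_C$ is
the unique line bundle with $(2g-2)L=K_C$. We call $X$ \emph{general} if
\begin{equation}\label{gen}
h^0(C,nL)=0\quad\text{for }0<n<g-1\;,\qquad h^0(C,(g-1)L)\leq1\;.
\end{equation}
This condition is open in families. The first part of the next result
justifies the name.

\begin{propo}\label{irred}
Every such $X$ can be made general by finitely many arbitrarily small
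deformations in $\Q$-Gorenstein families. If $X$ is general, then its
universal abelian cover is not a complete intersection.
\end{propo}

\begin{proof}
Suppose that \eqref{gen} fails for some $n\leq g-1$. Then $nL$ has a non-zero
section $s_1$, and $h^0(K_C-nL)\geq2$ by Riemann--Roch. The sections of
$K_C-nL$ which are dependent on $s_1$ are proportional to each other. So
Proposition~\ref{gauss} applies with $W=C$ and $D=nC/d$. It lowers
$\sum_{0<n<g}h^0(nL)$, and we repeat until \eqref{gen} holds.

Let $X$ be general. The cover is cyclic of degree $d$ and totally ramified
along $C$. Let $\ord$ be the vanishing order along the curve over $C$. We
claim that the associated graded ring of $\cO_Y$ is
$R=\bigoplus H^0(C,nL)$. For this we must show that
$H^1(\cL^{n+d})\to H^1(\cL^n)$ is injective for $n\geq g-1$. By \eqref{gen}
and duality, $H^1(C,mL)=0$ for $m\geq g$, except that it has dimension one
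for $m=2g-2$. So either $H^1(\cL^{n+d})=0$, or $\cL^{n+d}=\Omega^2(kC)$ with
$k\geq1$ and the trace map $H^1(\cL^{n+d})=H^1(\omega_{kC})\to\C$ is an
isomorphism. The trace factors through $H^1(\omega_{(k+1)C})=H^1(\cL^n)$,
which proves the claim. In particular $\dim R_n=n-g+1$ for $n\geq g$, except
that $\dim R_{2g-2}=g$.

Suppose that $Y$ is a complete intersection of embedding dimension $N$, with
maximal ideal $\fm$. For $h_1,h_2\in\fm$ write
$dh_1\wedge dh_2=\Delta\,\omega$. Up to a unit, $\Delta$ is the Jacobian
determinant of $h_1$, $h_2$ and the $N-2$ equations, so
$\Delta\in\fm^{N-2}$. If the leading terms of $h_1$ and $h_2$ are
independent, then
\begin{equation}\label{jac}
\ord\Delta=\ord h_1+\ord h_2+2g-2\;.
\end{equation}

Assume first that $R_{g-1}=0$. Elements of $\fm^2$ have order at least $2g$,
so $N\geq\sum_{n=g}^{2g-1}\dim R_n=\binom{g+1}2+1\geq7$. But \eqref{jac} with
$h_1$, $h_2$ of order $g+1$ gives $(N-2)g\leq4g$, a contradiction.

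So there is an element $s$ of order $g-1$. Let $f$ have order $g$. Modulo
elements of order at least $2g$, the ideal $\fm^2$ is spanned by $s^2$ and
$sf$. Hence $N\geq\binom{g+1}2$. With $h_1=s$ and a suitable $h_2$ of order
$g+1$ we get $(N-2)(g-1)\leq4g-2$. This leaves only $g=3$ with $N=6$ or
$N=7$.

In this last case we choose coordinates $s,f,x_1,x_2,y_1,y_2$ of orders
$2,3,4,4,5,5$, and if $N=7$ a further one of order at least $6$. We use the
orders as weights. The monomials of weight at most $5$ form a basis of $R$ in
these degrees, so they do not occur in the equations. Take $h_1=s$ and
$h_2=x_1$. Then $\ord\Delta=10$, and $\Delta$ is up to a unit the minor of
the Jacobian matrix belonging to the other variables. If $N=7$, the entries
in the column of $f$ have order at least $3$ and all others at least $2$, so
$\ord\Delta\geq11$. If $N=6$, the four monomials $s^3,f^2,sx_1,sx_2$ span
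$R_6$ and are therefore linearly independent. All terms of the equations then
have weight at least $7$, and $\ord\Delta\geq4+3+2+2=11$. Both are
impossible.
\end{proof}

\section{Discussion}

Whether the conjecture of Neumann and Wahl holds for a link is not decided by
the fundamental genus. It fails for $\Sigma(2,5,21)$ and holds for all
$\Gamma_g$. What matters is whether a $2$-form with poles splits off two
factors which are independent along its polar curve. On an irreducible curve
of genus at least three, a special divisor of low degree in a system $|nL|$
produces such a splitting. On $\Gamma_g$ the poles stay on the separate
tails.

For an integral homology sphere one has $Y=X$. The formula for $p_g$ proposed
by N\'emethi and Nicolaescu \cite{nn} then holds for singularities of splice
type \cite{no}. So for such a link satisfying the semigroup condition, the
Theorem says that this formula is valid for all Gorenstein singularities
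exactly when the one-branch condition holds.

Our criterion settles the first part of Stevens' conjecture graph by graph.
We have not determined all graphs for which the general universal abelian
cover is a complete intersection, possibly with equations not given by the
splice diagram. Nor do we know whether $\Gamma_g$ shows the only way in which
the first part can fail.

\begin{question}
Let $\Gamma$ satisfy the monomial condition and the one-branch condition, and
have fundamental genus $g\geq3$. Does it contain $g$ disjoint minimally
elliptic branches?
\end{question}

\end{document}
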